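\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Fourier invariant projections and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boca proved that for every $\alpha\in(0,1)$ the rotation algebra $A_\alpha$ has a projection of trace $\alpha$ which is fixed by the Fourier automorphism. We give a short proof by writing down the Fourier series of an invariant idempotent and checking its square with one contour integral. No imprimitivity bimodule, frame theorem or numerical estimate is needed. The same identity gives invariant projections of trace $k|q\alpha-p|$ and shows that our projection coincides with Boca's.
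\end{abstract}

\maketitle

Two unitaries $u,v$ subject only to the relation $uv=e^{2\pi i\alpha}vu$, $\alpha\in\R$, generate the rotation $C^*$-algebra $A_\alpha$. Taking the constant term of a polynomial in $u^{\pm1},v^{\pm1}$ defines a faithful tracial state $\tau$ on it. For $0<\alpha<1$ the Powers--Rieffel construction (\cite{R1}) gives a projection of trace $\alpha$, by a formula which can be checked by squaring it.

That formula treats $u$ and $v$ quite differently, so it does not respect the Fourier automorphism
$$\sigma(u)=v,\qquad \sigma(v)=u^{-1}.$$
The fixed point algebra $A_\alpha^\sigma$ is of interest because it contains the Harper operator $H_\alpha=u+u^*+v+v^*$. Boca's theorem (\cite[Cor.~1.5]{Bo}) asserts that $A_\alpha^\sigma$ has a projection of trace $\alpha$ for every $\alpha\in(0,1)$.

The proof in \cite{Bo} lets the Fourier transform act on Rieffel's bimodule between $A_\alpha$ and $A_{1/\alpha}$ (\cite{R2}). Its main step is to invert the $A_{1/\alpha}$-valued inner product of a Gaussian with itself. This is done for $\alpha\leq0.942$ by a numerical inequality for theta functions, which suffices by the symmetry $\alpha\leftrightarrow1-\alpha$. Walters (\cite{W1}) extended the construction to all irrational $\alpha<1$ in the same framework. Luef (\cite{Lu}) recognized the invertibility as the theorem of Lyubarskii and Seip--Wallst\'en on Gaussian Gabor frames (\cite{Ly}, \cite{SW}). That theorem has short proofs by Janssen (\cite{J}) and by Gr\"ochenig and Lyubarskii (\cite{GL1}), who exhibit a dual window and apply the Wexler--Raz duality relations. One of these proofs, combined with the bimodule, is the shortest earlier route known to us.

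Our purpose is to show that Boca's theorem can also be proved by squaring a formula. Let $s$ be the Weierstrass sigma function of the lattice $\Z+i\Z$, and put
$$P=\sum_{m,n\in\Z}\frac{s\big(\alpha(m+in)\big)}{m+in}\;
e^{-\frac{\pi\alpha}{2}(m^2+n^2)-\pi i\alpha mn}\,u^mv^n ,$$
where the quotient at $m=n=0$ is its limiting value $\alpha$. Then $\tau(P)=\alpha$, and $\sigma(P)=P$ because $s(iz)=is(z)$. The equation $P^2=P$ says that the residues of a meromorphic function with Gaussian decay add up to zero. The required projection is
$$e=(P+P^*-1)^{-1}P .$$
Section 1 contains the whole proof. It treats all $\alpha\in(0,1)$ at once and takes place inside $A_\alpha$, with no representation, second algebra or Poisson summation.

The function $s(\alpha z)/z$ is borrowed from Gabor analysis. Up to scaling it is the Bargmann transform of the dual window in \cite{GL1}, and $P$ corresponds to the inner product of that window with the Gaussian. Lemma \ref{lem:res} is a Lagrange interpolation formula of a known kind, proved here by the classical contour method; in \cite[Sect.~5]{GL2} such formulae are deduced from Gabor duality. What we add is the observation that this formula is already the multiplication rule needed in $A_\alpha$, so that both the duality theory and the bimodule can be dropped.

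The other two sections are not needed for the main theorem. In Section 2 the same identity gives projections in $A_\alpha^\sigma$ of trace $k|q\alpha-p|$, $1\leq k\leq q$, whenever $p/q$ is a reduced fraction with $0<|\alpha-p/q|<q^{-2}$. In Section 3 we identify $e$ with Boca's projection, and recover his invertibility statement and his lower bound for $\|H_{1/q}\|$. We do not revisit his finite theta function expressions for $e$ at $\alpha=1/q$.

\section{An invariant idempotent of trace $\alpha$}

We first collect the classical facts about the Weierstrass function
$$s(z)=z\prod_{w\in\Lambda\setminus\{0\}}\Big(1-\frac zw\Big)e^{\frac zw+\frac{z^2}{2w^2}},\qquad \Lambda=\Z+i\Z$$
(see \cite[Ch.~XX]{WW}). It is entire, its zeros are simple and form the lattice $\Lambda$, and $s'(0)=1$. For $w\in\Lambda$ one has $s(z+w)=\pm e^{\eta(w)(z+w/2)}s(z)$, where $\eta:\Lambda\to\C$ is additive and satisfies Legendre's relation $i\eta(1)-\eta(i)=2\pi i$.

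Since $i\Lambda=\Lambda$, we have $s(iz)=is(z)$. Hence $\eta(i)=-i\eta(1)$, and so $\eta(w)=\pi\bar w$. The transformation law and its derivative at $z=0$ now read
\begin{equation}\label{eq:quasi}
s(z+w)=s'(w)\,e^{\pi\bar wz}s(z),\qquad s'(w)=\pm e^{\pi|w|^2/2},\qquad w\in\Lambda .
\end{equation}
In particular $|s(z)|e^{-\pi|z|^2/2}$ is $\Lambda$-periodic. It is therefore bounded on $\C$, and bounded away from zero on the set where $\operatorname{dist}(z,\Lambda)\geq\frac12$.

Fix $\alpha\in(0,1)$ and consider the entire function $c(z)=c_\alpha(z)=s(\alpha z)/z$. It satisfies
\begin{equation}\label{eq:c}
c(0)=\alpha,\qquad c(iz)=c(z),\qquad c(z)=O\big(e^{\pi\alpha^2|z|^2/2}\big).
\end{equation}

\begin{lem}\label{lem:res}
If $f$ is entire and $f(\zeta)=O(e^{\pi\alpha|\zeta|^2/2})$, then
$$f(z)=\sum_{w\in\Lambda}f(w)\,c(z-w)\,e^{\pi\alpha\bar w(z-w)},\qquad z\in\C .$$
\end{lem}

\begin{proof}
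The general term is bounded by $\exp\big(-\frac\pi2\alpha(1-\alpha)|w|^2+O(1+|w|)\big)$, locally uniformly in $z$. Both sides are thus continuous, and we may assume $z\notin\Lambda$. Set
$$G(\zeta)=\frac{f(\zeta)\,s\big(\alpha z+(1-\alpha)\zeta\big)}{(z-\zeta)\,s(\zeta)} .$$
For large integers $N$, on the boundary of the square with vertices $(N+\frac12)(\pm1\pm i)$,
$$|G(\zeta)|\leq\exp\Big(\frac\pi2\big(\alpha+(1-\alpha)^2-1\big)|\zeta|^2+O(|\zeta|)\Big).$$
As $\alpha+(1-\alpha)^2-1=-\alpha(1-\alpha)<0$, the integral of $G$ over this boundary tends to zero. Hence the residues of $G$ have sum zero. The residue at $z$ is $-f(z)$. By \eqref{eq:quasi}, the residue at $w\in\Lambda$ is
\begin{equation*}
\frac{f(w)\,s\big(\alpha(z-w)+w\big)}{(z-w)\,s'(w)}=f(w)\,c(z-w)\,e^{\pi\alpha\bar w(z-w)} .\qedhere
\end{equation*}
\end{proof}

For $w=m+in\in\Lambda$ define
$$W_w=e^{-\pi i\alpha mn}u^mv^n,\qquad E_w=e^{-\pi\alpha|w|^2/2}\,W_w .$$
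The commutation relation gives, for any real $\alpha$,
\begin{equation}\label{eq:W}
W_wW_{w'}=e^{\pi i\alpha\im(\bar ww')}W_{w+w'},\qquad W_w^*=W_{-w},\qquad \sigma(W_w)=W_{iw}.
\end{equation}
Expanding $|w+w'|^2$, we obtain
\begin{equation}\label{eq:E}
E_wE_{w'}=e^{\pi\alpha\bar ww'}E_{w+w'} .
\end{equation}

\begin{prop}\label{prop:P}
The series $P=\sum_{w\in\Lambda}c(w)E_w$ converges absolutely to an idempotent of $A_\alpha^\sigma$ with $\tau(P)=\alpha$.
\end{prop}

\begin{proof}
Since $\alpha^2<\alpha$, the bound in \eqref{eq:c} gives absolute convergence and allows $f=c$ in Lemma \ref{lem:res}. The other two parts of \eqref{eq:c} give $\tau(P)=\alpha$ and $\sigma(P)=P$. By \eqref{eq:E} and the lemma,
\begin{equation*}
P^2=\sum_{z\in\Lambda}\Big(\sum_{w\in\Lambda}c(w)\,c(z-w)\,e^{\pi\alpha\bar w(z-w)}\Big)E_z=\sum_{z\in\Lambda}c(z)E_z=P .\qedhere
\end{equation*}
\end{proof}

The passage from an idempotent to a projection is standard (\cite{K}). We use the form of it due to Kerzman and Stein (\cite{KS}).

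\begin{lem}\label{lem:proj}
Let $P$ be an idempotent in a unital $C^*$-algebra. Then $b=P+P^*-1$ is invertible, and $e=b^{-1}P$ is a projection with $eP=e$ and $Pe=P$. In particular, every trace takes the same value on $e$ and $P$.
\end{lem}

\begin{proof}
The element $b$ is self-adjoint and $b^2=1+(P-P^*)(P-P^*)^*\geq1$, so $b$ is invertible. From $Pb=PP^*=bP^*$ we get $e=P^*b^{-1}=e^*$ and $Pe=PP^*b^{-1}=P$. Therefore $e^2=b^{-1}Pe=e$. Finally $eP=b^{-1}P^2=e$.
\end{proof}

Applying this lemma in $A_\alpha^\sigma$ to the idempotent of Proposition \ref{prop:P}, we obtain the main result.

\begin{cor}[Boca's theorem]\label{cor:main}
For every $\alpha\in(0,1)$, the element $e=(P+P^*-1)^{-1}P$ is a projection in $A_\alpha$ with $\sigma(e)=e$ and $\tau(e)=\alpha$. \qed
\end{cor}

\section{Invariant projections of trace $k|q\alpha-p|$}

For $k=1$, the next result is \cite[Prop.~2.1]{Bo}, where a quadratic residue condition is imposed on $p$ and the bound is $0.942\,q^{-2}$. (Coprimality is implicit there, since a square root of $p$ is inverted modulo $q$.) For irrational $\alpha$, the general statement is due to Walters (\cite{W1}).

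\begin{prop}\label{prop:pq}
Let $\alpha\in\R$, and let $p$ and $q\geq1$ be coprime integers with $0<|\alpha-p/q|<q^{-2}$. Then $A_\alpha^\sigma$ contains a projection of trace $k|q\alpha-p|$ for each $k=1,\dots,q$.
\end{prop}

\begin{proof}
Exchanging $u$ and $v$ identifies $(A_\alpha,\sigma^{-1},\tau)$ with $(A_{-\alpha},\sigma,\tau)$, so we may assume that $\gamma=\alpha-p/q$ is positive. Put $\theta=q^2\gamma\in(0,1)$.

Given $a,z\in\C$, apply Lemma \ref{lem:res} with parameter $\theta$, at the point $z-a$, to the function $f(\zeta)=c_\theta(a+\zeta)e^{\pi\theta\bar a(z-a-\zeta)}$. This is allowed because $\theta^2<\theta$, and it gives
\begin{equation}\label{eq:coset}
\sum_{w\in a+\Lambda}c_\theta(w)\,c_\theta(z-w)\,e^{\pi\theta\bar w(z-w)}=c_\theta(z).
\end{equation}

The algebra $M_q(\C)$ is the universal $C^*$-algebra generated by unitaries $\tilde u,\tilde v$ with $\tilde u^q=\tilde v^q=1$ and $\tilde u\tilde v=e^{2\pi ip/q}\tilde v\tilde u$. Define its elements $\widetilde W_w$ and its automorphism $\tilde\sigma$ as before, so that \eqref{eq:W} holds with $p/q$ in place of $\alpha$. Let $\tr$ be the normalized trace, and write $\hat x(w)=\tr(x\widetilde W_w^*)$.

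Up to sign, $\widetilde W_w$ depends only on the class of $w$ modulo $q\Lambda$, and representatives of the classes give an orthonormal basis. Thus $\hat x(w)\widetilde W_w$ depends only on the class, and these elements add up to $x$. Consequently
\begin{equation}\label{eq:finite}
\begin{split}
\widehat{xy}(z)&=\sum_{w\in\Lambda/q\Lambda}\tr\big(\hat x(w)\widetilde W_w\,y\,\widetilde W_z^*\big)\\
&=\sum_{w\in\Lambda/q\Lambda}\hat x(w)\,\hat y(z-w)\,e^{\pi i\frac pq\im(\bar wz)},
\end{split}
\end{equation}
where each summand depends only on the class of $w$.

Define $\Phi:M_q(\C)\to A_\alpha$ by
$$\Phi(x)=\sum_{w\in\Lambda}c_\theta(w/q)\,\hat x(w)\,e^{-\pi\gamma|w|^2/2}\,W_w .$$
The series converges absolutely, as $c_\theta(w/q)=O(e^{\pi\theta\gamma|w|^2/2})$. By \eqref{eq:W} and $\alpha=\gamma+p/q$, the coefficient of $e^{-\pi\gamma|z|^2/2}W_z$ in $\Phi(x)\Phi(y)$ is
$$\sum_{w\in\Lambda}\Big[c_\theta\Big(\frac wq\Big)c_\theta\Big(\frac{z-w}q\Big)e^{\pi\gamma\bar w(z-w)}\Big]
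\Big[\hat x(w)\,\hat y(z-w)\,e^{\pi i\frac pq\im(\bar wz)}\Big].$$
On each class modulo $q\Lambda$ the second bracket is constant, and the first sums to $c_\theta(z/q)$ by \eqref{eq:coset}. By \eqref{eq:finite} the total is $c_\theta(z/q)\,\widehat{xy}(z)$. So $\Phi(x)\Phi(y)=\Phi(xy)$. From \eqref{eq:c} and \eqref{eq:W} we also get $\sigma\Phi=\Phi\tilde\sigma$ and $\tau(\Phi(x))=\theta\tr(x)$.

The automorphism $\tilde\sigma$ is conjugation by a unitary matrix. Let $x$ be the projection onto the span of $k$ orthonormal eigenvectors of this matrix. Then $\Phi(x)$ is an idempotent in $A_\alpha^\sigma$ of trace $\theta k/q=k(q\alpha-p)$, and Lemma \ref{lem:proj} applies.
\end{proof}

\section{Comparison with the Gaussian construction}

We return to the notation of Section 1, with $e$ as in Corollary \ref{cor:main}, and consider the noncommutative theta series
$$T=\sum_{w\in\Lambda}E_w\in A_\alpha^\sigma .$$
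Boca's projection is known to be the support of this series (see \cite{W2}). We show that $e$ has the same property.

\begin{prop}\label{prop:T}
For every $\alpha\in(0,1)$, $T$ is a positive invertible element of $eA_\alpha e$.
\end{prop}

\begin{proof}
By \eqref{eq:W}, $\tau(W_w^*TW_{w'})=e^{-\pi\alpha(|w|^2+|w'|^2)/2}e^{\pi\alpha\bar ww'}$. For a finite sum $y=\sum y_wW_w$ it follows that
$$\tau(y^*Ty)=\sum_{j\geq0}\frac{(\pi\alpha)^j}{j!}\Big|\sum_wy_w\,w^je^{-\pi\alpha|w|^2/2}\Big|^2\geq0 .$$
Since $\tau$ is faithful, $T\geq0$. Lemma \ref{lem:res} with $f=1$ says that $TP=T$. Hence $Te=TPe=T$, and $T\in eA_\alpha e$. It now suffices to find $X\in A_\alpha$ with $XT=P$, for then $eb^{-1}Xe$ is a left inverse of the self-adjoint element $T$ in $eA_\alpha e$.

The entire function $c$ is square integrable against $e^{-\pi\alpha|\zeta|^2}dA(\zeta)$, where $dA$ is area measure. It therefore satisfies the reproducing formula of Fock space (see \cite[Sect.~3.1]{GL1}),
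$$c(z)=\alpha\int_\C c(\zeta)\,e^{\pi\alpha z\bar\zeta}\,e^{-\pi\alpha|\zeta|^2}\,dA(\zeta).$$
Applying Lemma \ref{lem:res} to $f(\zeta)=e^{\pi\alpha\bar z\zeta}$ and taking conjugates, we have
$$e^{\pi\alpha z\bar\zeta}=\sum_{w\in\Lambda}e^{\pi\alpha\bar w(z-w)}\,\overline{c(\zeta-w)}\,e^{\pi\alpha w\bar\zeta}.$$
Substitution gives
\begin{equation}\label{eq:x}
c(z)=\sum_{w\in\Lambda}x_w\,e^{\pi\alpha\bar w(z-w)},\qquad
x_w=\alpha\int_\C c(\zeta)\,\overline{c(\zeta-w)}\,e^{\pi\alpha(w-\zeta)\bar\zeta}\,dA(\zeta).
\end{equation}
Indeed, by \eqref{eq:c} the last integrand is bounded by a constant times
$$e^{\pi\alpha|w|^2/2}\,e^{-\pi\alpha(1-\alpha)|w|^2/4}\,e^{-\pi\alpha(1-\alpha)|\zeta-w/2|^2}.$$
This justifies the exchange of sum and integral, and shows that $X=\sum x_wE_w$ converges absolutely. By \eqref{eq:E} and \eqref{eq:x}, $XT=P$.
\end{proof}

\begin{remark}
Only to translate Proposition \ref{prop:T} into the language of \cite{Bo}, we use Rieffel's bimodule (\cite{R2}). Its inner products satisfy
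$$\langle\xi_1,\xi_2\rangle_D\,\xi_3=\xi_1\langle\xi_2,\xi_3\rangle_{D^\perp},\qquad
\tau(\langle\xi,\xi\rangle_D)=\alpha\,\tau'(\langle\xi,\xi\rangle_{D^\perp}),$$
where $\tau'$ is the canonical tracial state of $A_{1/\alpha}$. For $g(t)=e^{-\pi t^2}$, a Gaussian integral gives $\langle g,g\rangle_D=\alpha T/\sqrt2$. Let $y$ be the inverse square root of this element in $eA_\alpha e$, and put $\xi=yg$.

Then $\langle\xi,\xi\rangle_D=e$ and $e\xi=\xi$, so $\langle\xi,\xi\rangle_{D^\perp}$ is a projection of trace $1$, that is, the identity. Thus $a=\langle g,g\rangle_{D^\perp}$ satisfies $1\leq\|y\|^2a$, and is invertible for all $\alpha\in(0,1)$. This is \cite[Prop.~1.4]{Bo} on the full range obtained in \cite{Lu}. Boca's projection $e'=\langle ga^{-1/2},ga^{-1/2}\rangle_D$ satisfies $e'g=g$, whence $e'T=T$ and $e'\geq e$. Both have trace $\alpha$, so $e'=e$.
\end{remark}

Finally, the estimates (3.2) and (3.3) of \cite{Bo} are the even and odd cases of the following inequality.

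\begin{cor}
For every integer $q\geq2$,
$$\|H_{1/q}\|\geq4e^{-\frac{\pi}{2q}}\;
\frac{\sum_{m,n}(-1)^{qmn+n}\,e^{-\frac{\pi q}2(m^2+n^2)-\pi m}}{\sum_{m,n}(-1)^{qmn}\,e^{-\frac{\pi q}2(m^2+n^2)}} .$$
\end{cor}

\begin{proof}
Let $\alpha=1/q$, and let $\tau_0$ be the tracial state obtained by composing $\tr$ with the representation $u\mapsto\tilde u$, $v\mapsto\tilde v$, where $p=1$. Then $\tau_0(W_w)=0$ for $w\notin q\Lambda$, and $\tau_0(W_{q(m+in)})=(-1)^{qmn}$. In particular $\tau_0$ is $\sigma$-invariant, and the denominator above is $\tau_0(T)$.

As $c$ vanishes on $q\Lambda\setminus\{0\}$, we have $\tau_0(e)=\tau_0(P)=\alpha$. Proposition \ref{prop:T} then shows that $\tau_0(T)>0$ and that $x\mapsto\tau_0(xT)/\tau_0(T)$ is a $\sigma$-invariant state. Its value at $H_{1/q}$ is $4\tau_0(u^*T)/\tau_0(T)$. Now $u^*W_w=e^{-\pi i\im(w)/q}W_{w-1}$, so only the terms $w=1+q(m+in)$ contribute to $\tau_0(u^*T)$. Their sum is $e^{-\pi/(2q)}$ times the numerator above.
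\end{proof}

\begin{thebibliography}{GL2}

\bibitem[Bo]{Bo} F.~P.~Boca, \emph{Projections in rotation algebras and theta functions}, Comm. Math. Phys. \textbf{202} (1999), 325--357. Numbering and constants are quoted from arXiv:math/9803134.

\bibitem[GL1]{GL1} K.~Gr\"ochenig and Yu.~Lyubarskii, \emph{Gabor (super)frames with Hermite functions}, Math. Ann. \textbf{345} (2009), 267--286; arXiv:0804.4613.

\bibitem[GL2]{GL2} K.~Gr\"ochenig and Yu.~Lyubarskii, \emph{Sampling of entire functions of several complex variables on a lattice and multivariate Gabor frames}, arXiv:1905.09927.

\bibitem[J]{J} A.~J.~E.~M.~Janssen, \emph{Signal analytic proofs of two basic results on lattice expansions}, Appl. Comput. Harmon. Anal. \textbf{1} (1994), 350--354.

\bibitem[K]{K} I.~Kaplansky, \emph{Rings of Operators}, Benjamin, New York, 1968.

\bibitem[KS]{KS} N.~Kerzman and E.~M.~Stein, \emph{The Cauchy kernel, the Szeg\H{o} kernel, and the Riemann mapping function}, Math. Ann. \textbf{236} (1978), 85--93.

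\bibitem[Lu]{Lu} F.~Luef, \emph{Projections in noncommutative tori and Gabor frames}, Proc. Amer. Math. Soc. \textbf{139} (2011), 571--582; arXiv:1003.3719.

\bibitem[Ly]{Ly} Yu.~Lyubarskii, \emph{Frames in the Bargmann space of entire functions}, Adv. Soviet Math. \textbf{11} (1992), 167--180.

\bibitem[R1]{R1} M.~A.~Rieffel, \emph{$C^*$-algebras associated with irrational rotations}, Pacific J. Math. \textbf{93} (1981), 415--429.

\bibitem[R2]{R2} M.~A.~Rieffel, \emph{Projective modules over higher-dimensional non-commutative tori}, Canad. J. Math. \textbf{40} (1988), 257--338.

\bibitem[SW]{SW} K.~Seip and R.~Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. \textbf{429} (1992), 107--113.

\bibitem[W1]{W1} S.~Walters, \emph{The AF structure of non commutative toroidal $\Z/4\Z$ orbifolds}, J. Reine Angew. Math. \textbf{568} (2004), 139--196; arXiv:math/0207239.

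\bibitem[W2]{W2} S.~Walters, \emph{Continuous fields of projections and orthogonality relations}, J. Operator Theory \textbf{77} (2017), 191--203.

\bibitem[WW]{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
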